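\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\bias}{bias}
\newcommand{\F}{\mathbf{F}_p}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cut}{\mathrm{cut}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the $U^4(\mathbf{F}_p^n)$-inverse theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We deduce the inverse theorem for the Gowers $U^4$-norm on
  $\mathbf{F}_p^n$, $p\geq 5$, with quasipolynomial bounds, from the
  $U^3$-theory. The deduction takes a few pages of linear algebra and
  the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

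The uniformity norms originate in the work of
Gowers~\cite{Gowers1998,Gowers2001} on Szemer\'edi's theorem. For a
function $f:G\to\mathbf{C}$ on a finite abelian group, put
$\Delta_hf(x):=f(x)\overline{f(x+h)}$ and, for $s\geq 2$,
\[
  \|f\|_{U^s}^{2^s}:=\E_{x,h_1,\dots,h_s\in G}
  \Delta_{h_1}\cdots\Delta_{h_s}f(x),
\]
where $\E$ denotes an average. When $G=\F^n$ and $p\geq s$, the
inverse theorem for this norm asserts that a bounded function with
large $U^s$-norm correlates with a phase $e_p(P):=e^{2\pi iP/p}$ for
some polynomial $P$ of degree less than $s$. The case $s=3$ is due to
Green and Tao~\cite{GT2008} (and to Samorodnitsky~\cite{Sam} in
characteristic $2$), and it holds with polynomial bounds by work of
Gowers, Green, Manners, and Tao~\cite{GGMT1,GGMT2}. The general case
was established, without bounds, by Bergelson, Tao, and
Ziegler~\cite{BTZ,TZ}.

The first bounds for $s\geq 4$ were found by Gowers and
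Mili\'cevi\'c~\cite{GM2017,GM2020}, and
Mili\'cevi\'c~\cite{Mil2024,Mil2026} later made them
quasipolynomial. For $s=4$, Peluse~\cite{Peluse} gave a shorter
argument, based on classifying approximately quadratic maps, in which
norm $\delta$ yields correlation $\exp(-C\delta^{-C})$. Very recently,
Green and Peluse~\cite{GP} obtained polynomial bounds for $s=4$ in
every characteristic. They also report a similar result for $p\geq 5$
in a manuscript of Albinhassan, Kelbel, Mercuri, and Michalewski,
which we have not seen.

Our aim is a proof for $s=4$ that is as simple as possible.

\begin{theorem}\label{thm:main}
  For every prime $p\geq 5$ there is a constant $C=C_p\geq 2$ with the
  following property. Let $f:\F^n\to\mathbf{C}$ be $1$-bounded, with
  $\|f\|_{U^4}\geq\delta>0$. Then some polynomial $P:\F^n\to\F$ of
  degree at most $3$ satisfies
  \[
    \big|\E_{x\in\F^n}f(x)e_p(P(x))\big|
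    \geq\exp\big(-C\log^2(2/\delta)\big)
    \geq\exp\big(-C\delta^{-C}\big).
  \]
\end{theorem}

The second inequality holds because $\delta\leq 1$ and
$\log(2/\delta)\leq 1/\delta$. Thus Theorem~\ref{thm:main} contains
the main theorem of~\cite{Peluse}, though its bound is weaker than
that of~\cite{GP}.

We quote two substantial results, both also quoted in~\cite{Peluse}
and~\cite{GP}: the polynomial Freiman--Ruzsa theorem, in its form for
approximately linear maps, and the $U^3$-inverse theorem that follows
from it. We do not need the regularity lemma, the Bogolyubov-type
lemma, the extension theorem for quadratic level sets, or the
comparison of partition rank with analytic rank used
in~\cite{Peluse}. Nor do we need the entropic covering argument or the
cohomological analysis of~\cite{GP}. Their place is taken by a matrix
factorization and one short lemma, Lemma~\ref{lem:key}, which to our
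knowledge is new.

\subsection*{Notation}
From now on $p\geq 5$ is fixed and $G:=\F^n$. Constants implied by
$O(\cdot)$ depend only on $p$. Vector spaces are finite-dimensional
over $\F$, and unlabelled variables in averages range over $G$. We
write $\F^{m\times n}$ for the space of $m\times n$ matrices and
$M^\top$ for the transpose of $M$.

\section{Preliminaries and a sketch of the argument}\label{sec:prelims}

Let $A\subset G$ and let $W$ be a vector space. An \emph{additive
  quadruple} in $A$ is a tuple $(a_1,a_2,a_3,a_4)\in A^4$ with
$a_1+a_4=a_2+a_3$, and $\psi:A\to W$ \emph{respects} it if
$\psi(a_1)+\psi(a_4)=\psi(a_2)+\psi(a_3)$. Here are the two
consequences of~\cite{GGMT2} on which we rely.

\begin{theorem}\label{thm:PFR}
  Let $0<\varepsilon\leq\frac12$. If $\psi:A\to W$ respects at least
  $\varepsilon|G|^3$ additive quadruples in $A$, then it agrees with
  an affine map $G\to W$ on at least $\varepsilon^{O(1)}|G|$ points of
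  $A$.
\end{theorem}

\begin{theorem}\label{thm:U3}
  Let $0<\varepsilon\leq\frac12$. If $g:G\to\mathbf{C}$ is $1$-bounded
  and $\|g\|_{U^3}\geq\varepsilon$, then
  $|\E_xg(x)e_p(Q(x))|\geq\varepsilon^{O(1)}$ for some polynomial
  $Q:G\to\F$ of degree at most $2$.
\end{theorem}

The bound in Theorem~\ref{thm:PFR} does not depend on $W$, as its
usual derivation shows. The Balog--Szemer\'edi--Gowers
theorem~\cite[Section~2.5]{TV} finds in the graph of $\psi$ a subset
of size at least $\varepsilon^{O(1)}|G|$ and doubling at most
$\varepsilon^{-O(1)}$. By~\cite{GGMT2}, this subset is covered by
$\varepsilon^{-O(1)}$ cosets of a subspace of size at most $|G|$, so
one such coset contains $\varepsilon^{O(1)}|G|$ points of the
graph. The fibres of this coset over $G$ then have size at most
$\varepsilon^{-O(1)}$, and so it is covered by that many graphs of
affine maps.

We also use the Gauss sum estimate
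\begin{equation}\label{eq:gauss}
  \big|\E_xe_p(x^\top Mx+\lambda\cdot x)\big|\leq p^{-\rank(M)/2},
\end{equation}
valid for symmetric $M\in\F^{n\times n}$ and $\lambda\in G$.

For $k\in\{2,3\}$, the \emph{cut norm} of $F:G^k\to\mathbf{C}$ is
\[
  \|F\|_{\cut}:=\max_{b_1,\dots,b_k}
  \big|\E_{\mathbf{x}\in G^k}F(\mathbf{x})
  b_1(\mathbf{x})\cdots b_k(\mathbf{x})\big|,
\]
where $b_i$ ranges over the $1$-bounded functions that do not depend
on $x_i$. This norm is unchanged if we permute the variables, or if we
multiply $F$ by a function of modulus $1$ that omits one of them. The
Gowers--Cauchy--Schwarz inequality~\cite[Appendix~B]{GT2010} gives,
for every $g:G\to\mathbf{C}$,
\begin{equation}\label{eq:GCS}
  \|g(x_1+\dots+x_k)\|_{\cut}\leq\|g\|_{U^k}.
\end{equation}

Most of the argument takes place on the set of triples
\[
  \Pi:=\{t=(t_1,t_2,t_3)\in G^3:t_1+t_2+t_3=0\}.
\]
A set $S\subset\Pi$ has \emph{density} $|S|/|G|^2$, and we put
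$\pi(S):=\{t_1:t\in S\}$.

\begin{definition}
  A function $\Phi:\Pi\to W$ is \emph{split} if it is given in the
  form
  \[
    \Phi(t)=\Phi_1(t_1)+\Phi_2(t_2)+\Phi_3(t_3).
  \]
  The maps $\Phi_i:G\to W$ are its \emph{components}, and we regard
  them as part of the data.
\end{definition}

Theorem~\ref{thm:main} will follow from an inverse theorem for split
functions that often have low rank.

\begin{theorem}\label{thm:split}
  Let $r\geq 1$ be an integer and let $\Phi:\Pi\to\F^{n\times n}$ be
  split. Suppose that $\rank\Phi(t)\leq r$ for all $t$ in a set
  $S\subset\Pi$ of density at least $p^{-r^2}$. Then there is an
  affine map $L:G\to\F^{n\times n}$ such that
  $\rank(\Phi_1(a)-L(a))\leq 4r$ for at least $p^{-O(r^2)}|G|$
  elements $a\in\pi(S)$.
\end{theorem}

This route to the inverse theorem is a known one. Kazhdan and
Ziegler~\cite{KZ} derived a statement of this kind from the inverse
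theorem, and suggested proving it independently in order to reverse
the implication. Mili\'cevi\'c~\cite{Mil2024} and Green and
Peluse~\cite{GP} both proceed in that way, in parallel with the
strategy of Green, Tao, and Ziegler~\cite{GTZ} over the integers. The
closest statement to Theorem~\ref{thm:split}
is~\cite[Proposition~1.2]{GP}, which achieves a better density and
whose proof fills Sections~3--7 of that paper.

Our proof of Theorem~\ref{thm:split} has three steps. First, a random
choice produces fixed matrices $X\in\F^{n\times r}$ and
$Y\in\F^{r\times n}$ such that $\Phi(t)=\Phi(t)X\cdot Y\Phi(t)$ for
many $t$. This is a factorization $\Phi=UV$ through $\F^r$ in which
$U:=\Phi X$ and $V:=Y\Phi$ are \emph{themselves split}.

Second, we make the six components of $U$ and $V$ affine, one at a
time. For a fixed $Z\in\F^{n\times r}$, the product $V(t)Z$ takes at
most $p^{r^2}$ values. Where it takes the value $\Lambda$, the split
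function $\Phi Z-U\Lambda$ vanishes exactly, so Theorem~\ref{thm:PFR}
applies. Comparing two values $\Lambda$ and $\Lambda'$ shows that
$U_1(t_1)$ acts like an affine function of $t_1$ on the part of $V(t)$
that varies when $t_1$ is held fixed. What remains of $U_1(t_1)V(t)$
is a matrix of rank at most $r$ depending only on $t_1$, which we
subtract from $\Phi_1$.

Third, once $U$ and $V$ are affine, their product is bilinear in
$(t_2,t_3)$ up to split terms. We integrate the bilinear part and
apply Theorem~\ref{thm:PFR} once more.

\section{Reduction to split functions of low rank}\label{sec:reduction}

Here we derive Theorem~\ref{thm:main} from Theorem~\ref{thm:split}. We
start with a lemma that integrates a multilinear phase. It is needed
with $k=3$ in this section and with $k=2$ in the next. The
estimate~\eqref{eq:swap} in its proof is the symmetry argument of
Green and Tao~\cite{GT2008} and Samorodnitsky~\cite{Sam}, which Gowers
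and Mili\'cevi\'c~\cite[Section~10]{GM2017} extended to trilinear
forms. The estimate~\eqref{eq:perturb}, a relative of the
subadditivity of analytic rank~\cite{Lovett}, lets us do without a
structure theorem for biased forms.

\begin{lemma}\label{lem:sym}
  Let $k\in\{2,3\}$, let $g:G\to\mathbf{C}$ be $1$-bounded, and let
  $T:G^k\to\F$ be $k$-linear. Put $P(x):=T(x,\dots,x)/k!$. Then
  \[
    \|g\,e_p(P)\|_{U^k}\geq
    \big\|g(x_1+\dots+x_k)e_p(T(x_1,\dots,x_k))\big\|_{\cut}^{57}.
  \]
\end{lemma}

\begin{proof}
  Denote the cut norm on the right by $N(T)$, and write $T^\sigma$ for
  $T$ with its variables permuted by $\sigma$. Then
  $N(T^\sigma)=N(T)\leq 1$. For a $k$-linear form $D$, let
  $\bias(D):=\E_{\mathbf{x}\in G^k}e_p(D(\mathbf{x}))$. This is the
  probability that the linear form $D(\cdot,x_2,\dots,x_k)$ is zero,
  so it is nonnegative and is unchanged when $D$ is multiplied by a
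  nonzero scalar.

  For fixed $\mathbf{z}\in G^k$, the difference
  $D(\mathbf{x}+\mathbf{z})-D(\mathbf{x})$ is a sum of terms that each
  omit some $x_i$. Hence
  $g(x_1+\dots+x_k)e_p(T(\mathbf{x})+D(\mathbf{x}+\mathbf{z}))$ has
  cut norm $N(T+D)$. Averaging this function over $\mathbf{z}$ and
  using the triangle inequality gives, for all $T$ and $D$,
  \begin{equation}\label{eq:perturb}
    N(T+D)\geq\bias(D)N(T).
  \end{equation}

  We claim next that, for every $T$ and every transposition $\tau$,
  \begin{equation}\label{eq:swap}
    \bias(T-T^\tau)\geq N(T)^8.
  \end{equation}
  We may assume that $\tau$ swaps the first two variables. Put
  $D:=T-T^\tau$. If $k=2$, the Cauchy--Schwarz inequality gives, for
  some $1$-bounded $b$,
  \[
    N(T)^2\leq\E_{x,y,y'}b(y)\overline{b(y')}
    g(x+y)\overline{g(x+y')}e_p(T(x,y-y')).
  \]
  Substitute $x=w-y-y'$. The arguments of $g$ become $w-y'$ and $w-y$,
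  and
  \[
    T(x,y-y')=D(y,y')+T(w-y,y)-T(w-y',y').
  \]
  Fixing $w$ therefore shows that $N(T)^2\leq\|e_p(D)\|_{\cut}$. By
  Cauchy--Schwarz again,
  \begin{equation}\label{eq:swap2}
    N(T)^4\leq\E_{y',y''}\big|\E_ye_p(D(y,y'-y''))\big|=\bias(D),
  \end{equation}
  which implies~\eqref{eq:swap}. If $k=3$, set
  $g_{z,z'}(w):=g(w+z)\overline{g(w+z')}$. We use Cauchy--Schwarz to
  duplicate the third variable, apply~\eqref{eq:swap2} for each fixed
  $z$ and $z'$, and finish with Jensen's inequality:
  \begin{align*}
    N(T)^2&\leq\E_{z,z'}
    \big\|g_{z,z'}(x+y)e_p(T(x,y,z-z'))\big\|_{\cut}\\
    &\leq\E_{z,z'}\bias\big(D(\cdot,\cdot,z-z')\big)^{1/4}
    \leq\bias(D)^{1/4}.
  \end{align*}
  This proves~\eqref{eq:swap}.

  Now let $T_{\mathrm{sym}}:=\frac{1}{k!}\sum_\sigma T^\sigma$.
  By~\eqref{eq:swap}, the form $T^\sigma-T$ has bias at least $N(T)^8$
  if $\sigma$ is a transposition, and it is a sum of two forms of bias
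  at least $N(T)^8$ if $\sigma$ is a $3$-cycle. So
  $T_{\mathrm{sym}}-T$ is a sum of at most seven such forms,
  and~\eqref{eq:perturb} gives $N(T_{\mathrm{sym}})\geq N(T)^{57}$.
  Finally, $P(x_1+\dots+x_k)-T_{\mathrm{sym}}(x_1,\dots,x_k)$ is a sum
  of terms that each omit some $x_i$. Hence
  $N(T_{\mathrm{sym}})\leq\|g\,e_p(P)\|_{U^k}$ by~\eqref{eq:GCS}.
\end{proof}

The split function comes from a standard argument, which goes back to
Gowers~\cite{Gowers1998}; compare~\cite[Lemma~2.3]{GP}.

\begin{lemma}\label{lem:triples}
  Let $f:G\to\mathbf{C}$ be $1$-bounded. For each $h\in G$, let
  $Q_h(x)=x^\top M(h)x+\lambda_h\cdot x$, with $M(h)$
  symmetric. Suppose that
  \begin{equation}\label{eq:corr}
    \big|\E_xf(x+h)\overline{f(x)}e_p(Q_h(x))\big|\geq\eta
  \end{equation}
  for all $h$ in a set $H\subset G$ of density at least $\eta>0$. Then
  there is a split function $\Phi:\Pi\to\F^{n\times n}$ with
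  $\Phi_1=M$ such that
  \[
    \E_{t\in\Pi}1_H(t_1)p^{-\rank(\Phi(t))/2}\geq\eta^8.
  \]
\end{lemma}

\begin{proof}
  Put $F(x,y):=\theta_{y-x}e_p(Q_{y-x}(x))$, where $\theta_h=0$ for
  $h\notin H$ and $|\theta_h|=1$ for $h\in H$. For a suitable choice
  of the $\theta_h$ we have
  $\E_{x,y}\overline{f(x)}f(y)F(x,y)\geq\eta^2$. Applying
  Cauchy--Schwarz twice removes $f$ and leaves
  \[
    \E_{x,x',y,y'}F(x,y)\overline{F(x,y')}\,\overline{F(x',y)}F(x',y')
    \geq\eta^8.
  \]
  Take as new variables $x$ and the additive quadruple
  $(h_1,h_2,h_3,h_4):=(y-x,y'-x,y-x',y'-x')$, so that
  $x'=x+h_1-h_3$. Estimating the average over $x$
  by~\eqref{eq:gauss}, we get
  \[
    \E_{h_1+h_4=h_2+h_3}1_H(h_1)
    p^{-\rank(M(h_1)-M(h_2)-M(h_3)+M(h_4))/2}\geq\eta^8.
  \]
  Fix a value of $h_4$ for which the remaining average is at least
  $\eta^8$. Then $t:=(h_1,-h_2,h_4-h_3)$ is uniformly distributed on
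  $\Pi$, and we may take
  \[
    \Phi(t):=M(t_1)-M(-t_2)+\big(M(h_4)-M(h_4-t_3)\big).\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming
  Theorem~\ref{thm:split}]
  Since $\E_h\|\Delta_hf\|_{U^3}^8=\|f\|_{U^4}^{16}$, we have
  $\|\Delta_hf\|_{U^3}^8\geq\delta^{16}/2$ for all $h$ in a set $H$ of
  density at least $\delta^{16}/2$. Apply Theorem~\ref{thm:U3} to
  $\overline{\Delta_hf}$ for each $h\in H$, and set $Q_h:=0$ for
  $h\notin H$. The hypotheses of Lemma~\ref{lem:triples} then hold
  with $\eta=(\delta/2)^{O(1)}$. Let $\Phi$ be the resulting split
  function, and let $r$ be the least positive integer with
  $p^{-r/2}\leq\eta^8/2$. Then $r=O(\log(2/\delta))$, and
  \[
    S:=\{t\in\Pi:t_1\in H\text{ and }\rank\Phi(t)\leq r\}
  \]
  has density at least $\eta^8/2\geq p^{-r^2}$.
  Theorem~\ref{thm:split} supplies a linear map
  $L_0:G\to\F^{n\times n}$, a matrix $M_0$, and a set $H'\subset H$ of
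  density at least $p^{-O(r^2)}$ on which
  $R(h):=M(h)-L_0(h)-M_0$ has rank at most $4r$.

  For $h\in H'$, the phase $e_p(x^\top R(h)x)$ is a function of at
  most $8r$ linear forms in $x$. By Fourier expansion, it is a
  combination of at most $p^{8r}$ characters with $1$-bounded
  coefficients. Hence~\eqref{eq:corr} gives some $\mu_h\in G$ with
  \[
    \big|\E_xf(x+h)\overline{f(x)}
    e_p\big(x^\top L_0(h)x+x^\top M_0x+\mu_h\cdot x\big)\big|
    \geq\eta p^{-8r}.
  \]
  Remove the absolute value by a factor $\theta_h$ of modulus $1$, and
  set $\theta_h:=0$ and $\mu_h:=0$ for $h\notin H'$. Averaging over
  $h$ and substituting $x=y+z$, we obtain
  \[
    \E_{h,y,z}f(h+y+z)e_p(T(h,y,z))\,\theta_h\,b(h,y)\,b(h,z)\,b'(y+z)
    \geq p^{-O(r^2)}.
  \]
  Here $T(h,y,z):=y^\top L_0(h)z+z^\top L_0(h)y$ is trilinear, and
  \[
    b(h,y):=e_p(y^\top L_0(h)y+\mu_h\cdot y),\qquad
    b'(x):=\overline{f(x)}e_p(x^\top M_0x).
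  \]
  Thus $f(h+y+z)e_p(T(h,y,z))$ has cut norm at least
  $p^{-O(r^2)}$. By Lemma~\ref{lem:sym}, there is a polynomial $P_0$
  of degree at most $3$ with $\|f\,e_p(P_0)\|_{U^3}\geq p^{-O(r^2)}$.
  Theorem~\ref{thm:U3} now gives a polynomial $Q$ of degree at most
  $2$ such that
  \[
    \big|\E_xf(x)e_p(P_0(x)+Q(x))\big|\geq p^{-O(r^2)}
    \geq\exp\big(-O(\log^2(2/\delta))\big).\qedhere
  \]
\end{proof}

\section{Obtaining a factorization with affine factors}\label{sec:factor}

We turn to Theorem~\ref{thm:split}. Two preliminary lemmas are needed
before the main one. The first transfers Theorem~\ref{thm:PFR} to
split functions. In this section we use it only with $B=0$.

\begin{lemma}\label{lem:exact}
  Let $0<\varepsilon\leq\frac12$, let $\Psi:\Pi\to W$ be split, and
  let $B:G^2\to W$ be bilinear. Suppose that $\Psi(t)=B(t_2,t_3)$ on a
  set $S\subset\Pi$ of density at least $\varepsilon$. Then
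  $\psi(a):=\Psi_1(a)-\frac12B(a,a)$ agrees with an affine map on at
  least $\varepsilon^{O(1)}|G|$ points of $\pi(S)$.
\end{lemma}

\begin{proof}
  Put $A:=\pi(S)$, and for $\xi$ in the dual space $W^*$ put
  $g_\xi:=1_A\,e_p(\xi\circ\Psi_1)$. Writing $t=(x+y,-x,-y)$ and
  detecting the equation $\Psi(t)=B(t_2,t_3)$ with characters, we find
  \begin{align*}
    \varepsilon&\leq\E_{\xi\in W^*}\E_{x,y}g_\xi(x+y)
    e_p\big(\xi(\Psi_2(-x)+\Psi_3(-y)-B(x,y))\big)\\
    &\leq\E_{\xi\in W^*}
    \big\|g_\xi(x+y)e_p\big(-\xi(B(x,y))\big)\big\|_{\cut}.
  \end{align*}
  Lemma~\ref{lem:sym} with $k=2$ and Jensen's inequality give
  \[
    \E_{\xi\in W^*}\|1_A\,e_p(\xi\circ\psi)\|_{U^2}^4
    \geq\varepsilon^{228}.
  \]
  The left-hand side is $|G|^{-3}$ times the number of additive
  quadruples in $A$ respected by $\psi$, so Theorem~\ref{thm:PFR}
  applies.
\end{proof}

The second lemma says that many members of any family of low-rank
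matrices share a generalized inverse of low rank. It is a randomized
form of the classical skeleton decomposition of a matrix (see, for
example,~\cite{skeleton}).

\begin{lemma}\label{lem:inverse}
  Let $(D_i)_{i\in I}$ be a finite family of $m\times n$ matrices of
  rank at most $r$. There exist $X\in\F^{n\times r}$ and
  $Y\in\F^{r\times m}$ such that $D_iXYD_i=D_i$ for at least
  $p^{-2r^2}|I|$ indices $i$.
\end{lemma}

\begin{proof}
  Choose $X$ and $Y$ independently and uniformly at random. If $D_i$
  has rank $s$, write $D_i=EF$, where $E\in\F^{m\times s}$ and
  $F\in\F^{s\times n}$ both have rank $s$. Then $FX$ and $YE$ are
  independent and uniform in $\F^{s\times r}$ and $\F^{r\times s}$.
  Since $s\leq r$, at least one such pair of matrices has product the
  $s\times s$ identity. So, with probability at least
  $p^{-2rs}\geq p^{-2r^2}$, we have $D_iXYD_i=E(FX)(YE)F=D_i$. Now
  average over $i$.
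\end{proof}

We can now prove the main lemma, which replaces one component of one
factor by an affine map.

\begin{lemma}\label{lem:key}
  Let $r\geq 1$ and $0<\varepsilon\leq p^{-r^2}$. Let
  $\Phi:\Pi\to\F^{n\times n}$ and $U:\Pi\to\F^{n\times r}$ be split,
  and let $V:\Pi\to\F^{r\times n}$ be any function. Suppose that
  $\Phi=UV$ on a set $S\subset\Pi$ of density at least
  $\varepsilon$. Then there are an affine map
  $\ell:G\to\F^{n\times r}$, a map $R:G\to\F^{n\times n}$ whose values
  have rank at most $r$, and a set $S'\subset S$ of density at least
  $\varepsilon^{O(1)}$ such that
  \begin{equation}\label{eq:key}
    \Phi(t)-R(t_1)=\big(\ell(t_1)+U_2(t_2)+U_3(t_3)\big)V(t)
    \qquad\text{for all }t\in S'.
  \end{equation}
\end{lemma}

\begin{proof}
  By Cauchy--Schwarz, at least $\varepsilon^2|G|^3$ pairs
  $(t,t')\in S^2$ satisfy $t_1=t_1'$. Apply Lemma~\ref{lem:inverse} to
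  the $r\times n$ matrices $V(t)-V(t')$ indexed by these pairs, and
  put $Z:=XY\in\F^{n\times r}$. Among the pairs that the lemma
  provides, keep those on which the pair of $r\times r$ matrices
  $(V(t)Z,V(t')Z)$ takes its most common value
  $(\Lambda,\Lambda')$. This leaves a set $\Omega$ of at least
  $p^{-4r^2}\varepsilon^2|G|^3\geq\varepsilon^6|G|^3$ pairs. Each of
  them satisfies
  \begin{equation}\label{eq:projection}
    (\Lambda-\Lambda')\big(V(t)-V(t')\big)=V(t)-V(t')
  \end{equation}
  and, because $\Phi=UV$ on $S$,
  \begin{equation}\label{eq:zeros}
    \Phi(t)Z-U(t)\Lambda=0,\qquad \Phi(t')Z-U(t')\Lambda'=0.
  \end{equation}

  Let $\Omega_a:=\{(t,t')\in\Omega:t_1=a\}$ and
  $A:=\{a\in G:|\Omega_a|\geq\varepsilon^7|G|^2\}$. Exactly $|G|$
  triples of $\Pi$ have a given first coordinate, so
  $|\Omega_a|\leq|G|^2$, and hence
  $|A|\geq(\varepsilon^6-\varepsilon^7)|G|\geq\varepsilon^7|G|$. For
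  the same reason, when $a\in A$, at least $\varepsilon^7|G|$ triples
  occur as the first member of a pair in $\Omega_a$, and at least
  $\varepsilon^7|G|$ occur as the second.

  By~\eqref{eq:zeros}, the split function $\Phi Z-U\Lambda$ vanishes
  on the set of first members of pairs in $\bigcup_{a\in A}\Omega_a$,
  and this set has density at least $\varepsilon^{14}$.
  Lemma~\ref{lem:exact} gives a set $A'\subset A$ of size at least
  $\varepsilon^{O(1)}|G|$ on which $\Phi_1Z-U_1\Lambda$ agrees with an
  affine map. Likewise, $\Phi Z-U\Lambda'$ vanishes on the set of
  second members of pairs in $\bigcup_{a\in A'}\Omega_a$, which has
  density at least $\varepsilon^{O(1)}$. So there is a set
  $A''\subset A'$ of size at least $\varepsilon^{O(1)}|G|$ on which
  $\Phi_1Z-U_1\Lambda'$ also agrees with an affine map. Subtracting,
  we obtain an affine map $\ell$ with
  \[
    U_1(a)(\Lambda-\Lambda')=\ell(a)\qquad\text{for all }a\in A''.
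  \]
  Multiply on the right by $V(t)-V(t')$ and
  use~\eqref{eq:projection}. After rearranging, this gives
  \begin{equation}\label{eq:constant}
    \big(U_1(a)-\ell(a)\big)V(t)=\big(U_1(a)-\ell(a)\big)V(t')
  \end{equation}
  whenever $a\in A''$ and $(t,t')\in\Omega_a$.

  For each $a\in A''$, choose a triple $t^{(a)}$ that is the second
  member of at least $\varepsilon^7|G|$ pairs in $\Omega_a$. Define
  \[
    R(a):=\big(U_1(a)-\ell(a)\big)V(t^{(a)}),\qquad
    S':=\bigcup_{a\in A''}\{t:(t,t^{(a)})\in\Omega_a\},
  \]
  with $R(a):=0$ for $a\notin A''$. Each $R(a)$ factors through
  $\F^r$ and so has rank at most $r$, and
  $|S'|\geq\varepsilon^7|G||A''|\geq\varepsilon^{O(1)}|G|^2$. For
  $t\in S'$, equation~\eqref{eq:constant} reads
  $(U_1(t_1)-\ell(t_1))V(t)=R(t_1)$. Subtracting this from
  $U(t)V(t)=\Phi(t)$ yields~\eqref{eq:key}.
\end{proof}

\section{Completing the proof}\label{sec:finish}

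It remains to carry out the three steps described in
Section~\ref{sec:prelims}.

\begin{proof}[Proof of Theorem~\ref{thm:split}]
  Apply Lemma~\ref{lem:inverse} to the family $(\Phi(t))_{t\in S}$,
  and set $U(t):=\Phi(t)X$ and $V(t):=Y\Phi(t)$. Both $U$ and $V$ are
  split, and $\Phi=UV$ on a subset of $S$ of density at least
  $p^{-3r^2}$.

  Lemma~\ref{lem:key} lets us replace $U_1$ by an affine map and
  $\Phi_1$ by $\Phi_1-R$, where $R$ has rank at most $r$
  everywhere. All other components of $\Phi$, $U$, and $V$ are
  untouched, and the identity $\Phi=UV$ persists on a subset of
  density at least $p^{-O(r^2)}$. Since $\Pi$ is invariant under
  permutations of the coordinates, we can do the same for $U_2$ and
  then for $U_3$, modifying $\Phi_2$ and $\Phi_3$ respectively. Three
  more applications, to the transposed identity
  $\Phi^\top=V^\top U^\top$, make $V_1$, $V_2$, and $V_3$ affine
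  without changing $U$.

  After these six applications we have a split function
  $\widetilde\Phi$, maps $\widetilde U$ and $\widetilde V$ that are
  affine on $\Pi$, and a set $\widetilde S\subset S$ of density at
  least $p^{-O(r^2)}$ on which
  $\widetilde\Phi=\widetilde U\widetilde V$. The first component of
  $\Phi$ was modified twice, so
  \begin{equation}\label{eq:twice}
    \rank\big(\Phi_1(a)-\widetilde\Phi_1(a)\big)\leq 2r
    \qquad\text{for all }a\in G.
  \end{equation}

  Using $t_1=-t_2-t_3$, write
  \[
    \widetilde U(t)=u_0+u(t_2)+u'(t_3),\qquad
    \widetilde V(t)=v_0+v(t_2)+v'(t_3),
  \]
  where $u_0,v_0$ are constant and $u,u':G\to\F^{n\times r}$ and
  $v,v':G\to\F^{r\times n}$ are linear. The bilinear map
  \[
    B(x,y):=u(x)v'(y)+u'(y)v(x)
  \]
  takes values of rank at most $2r$, and
  $\widetilde U(t)\widetilde V(t)-B(t_2,t_3)$ is the sum of a function
  of $t_2$ and a function of $t_3$. Subtracting these two functions
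  from $\widetilde\Phi_2$ and $\widetilde\Phi_3$ gives a split
  function $\Psi$ with $\Psi_1=\widetilde\Phi_1$ and
  $\Psi(t)=B(t_2,t_3)$ on $\widetilde S$. By Lemma~\ref{lem:exact},
  there is an affine map $L$ such that
  \[
    \widetilde\Phi_1(a)-L(a)=\tfrac12B(a,a)
  \]
  for at least $p^{-O(r^2)}|G|$ elements
  $a\in\pi(\widetilde S)\subset\pi(S)$. For each such $a$,
  \eqref{eq:twice} gives $\rank(\Phi_1(a)-L(a))\leq 4r$.
\end{proof}

\end{document}
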